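# An $L^2$ factorization for flag Hardy spaces and the boundedness of flag singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Han and Lu that flag singular integrals are bounded on the flag Hardy space $H^p_F(\mathbb R^n\times\mathbb R^m)$ for all $0<p\le1$. We dominate the Littlewood–Paley pieces of $f\in H^p_F$ pointwise by an $L^2(\ell^2)$ sequence times a power of one strong maximal function. The theorem then follows from Hölder's inequality. The same factorization gives boundedness from $H^p_F$ to $L^p$, the dual space of $H^p_F$, and boundedness on $BMO_F$. The proofs use no discrete reproducing formula, vector-valued maximal inequality, stopping time or atomic decomposition.

**Table of Contents**

1. Introduction and statement of results
2. The reproducing formula and a reverse Hölder inequality
3. Factorization and boundedness on $H^p_F$: Proof of Theorem 1.4
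4. Density of test functions and boundedness from $H^p_F$ to $L^p$: Proof of Theorem 1.5
5. Duality and boundedness on $BMO_F$: Proof of Theorem 1.7

References

## 1. Introduction and statement of results

Singular integrals that respect two independent dilations need Hardy spaces of their own. On product domains these spaces were built by Gundy and Stein [GS] and by Chang and R. Fefferman [CF]. The flag kernels of Müller, Ricci and Stein [MRS] and Nagel, Ricci and Stein [NRS] carry two dilations in a hidden form: a flag kernel on $\mathbb R^n\times\mathbb R^m$ is the projection of a product kernel on $\mathbb R^{n+m}\times\mathbb R^m$. For $p>1$, estimates pass through this projection by transference.

For $0<p\le 1$, Han and Lu [HL] introduced the spaces $H^p_F$ and proved that flag singular integrals are bounded on them. Their proof uses almost orthogonality estimates adapted to the flag geometry and two discrete Calderón formulas, each obtained from a Neumann series. It also uses a Plancherel–Pólya inequality and the Fefferman–Stein vector-valued maximal inequality [FS1]. The method was carried to the Heisenberg group in [HLS], and atomic theories for $p=1$ appear in [HLLW] and [CCLLO].

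The most economical treatment we know is that of Han, Lin and Wu [HLW], continued by Li, Han and Zhao [LHZ]. It takes band-limited kernels, so that an exact sampling formula replaces the Neumann series. The flag almost orthogonality estimates, a maximal estimate for discrete sums and the vector-valued inequality remain, and duality uses a stopping time.

Our proof dispenses with these tools and allows all the kernels of [HL]. It has three steps.

(1) We write the ordinary Calderón formula on the product space, where both dilations are explicit. Pointwise estimates pass through the projection whatever $p$ is, so the cases $j<k$ and $j\ge k$ never have to be separated.

(2) That formula bounds a Littlewood–Paley piece by an $L^1$ average of the others. We improve this to an $L^r$ average with $r<1$.

(3) We apply Hölder's inequality to the $L^r$ average. One factor is estimated by Fubini's theorem, and the other by the strong maximal theorem on $L^2$.

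We now give the definitions. Let $X=\mathbb R^{n+m}\times\mathbb R^m$ and $D=n+2m$. For $v=(x,y,y')\in X$ and a function $\theta$ on $X$, put
$$\pi v=(x,y+y'),\qquad \pi_*\theta(x,y)=\int_{\mathbb R^m}\theta(x,y-y',y')\,dy' .$$
Then $\widehat{\pi_*\theta}(\xi,\eta)=\hat\theta(\xi,\eta,\eta)$. Points of $\mathbb R^{n+m}$ are denoted by $z$, and frequencies on $X$ by $\zeta=(\zeta_1,\zeta_2)$. For $a=(j,k)\in\mathbb Z^2$ put
$$|a|=\max(|j|,|k|),\qquad 2^av=(2^jx,2^jy,2^ky'),\qquad \theta_a(v)=2^{j(n+m)+km}\theta(2^av).$$

**Definition 1.1.** $\mathcal S_\infty$ is the space of Schwartz functions on $X$ all of whose moments vanish in $(x,y)$ and, separately, in $y'$. The flag test space is $\mathcal S_F=\pi_*\mathcal S_\infty$ with the quotient topology, and $\mathcal S_F'$ is its dual. We write $\theta\star f=(\pi_*\theta)*f$.

Fix Schwartz functions $\psi^{(1)}$ on $\mathbb R^{n+m}$ and $\psi^{(2)}$ on $\mathbb R^m$, with all moments zero, such that $\sum_j|\widehat{\psi^{(i)}}(2^{-j}\,\cdot)|^2=1$ away from the origin. Let $\Psi=\psi^{(1)}\otimes\psi^{(2)}$ and $\psi_a=\pi_*(\Psi_a)$. The $\psi_a$ are the functions $\psi_{j,k}$ of [HL].

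**Definition 1.2.** For $0<p\le1$, $H^p_F$ consists of the $f\in\mathcal S_F'$ for which
$$\|f\|_{H^p_F}=\|g_F(f)\|_p<\infty,\qquad g_F(f)=\Big(\sum_{a\in\mathbb Z^2}|\psi_a*f|^2\Big)^{1/2}.$$

By [NRS, Theorem 2.1.11], the Fourier transform of a product kernel $K^\sharp$ on $X$ is a bounded function $\mathfrak m$, smooth where $\zeta_1\ne0$ and $\zeta_2\ne0$, with
$$|\partial_{\zeta_1}^\alpha\partial_{\zeta_2}^\beta \mathfrak m(\zeta)|\le C_{\alpha\beta}|\zeta_1|^{-|\alpha|}|\zeta_2|^{-|\beta|}\quad\text{for all }\alpha,\beta. \tag{1.1}$$
The projected kernel $K=\pi_*K^\sharp$ has Fourier transform $\mathfrak m(\xi,\eta,\eta)$. The following definition therefore covers the operators of [HL].

**Definition 1.3.** A flag singular integral is an operator $Tf=K*f$ with $\hat K(\xi,\eta)=\mathfrak m(\xi,\eta,\eta)$, where $\mathfrak m$ satisfies (1.1).

It also covers flag kernels defined directly by size and cancellation conditions. By [NRS, Theorem 2.3.9], these satisfy $|\partial_\xi^\alpha\partial_\eta^\beta\hat K|\le C_{\alpha\beta}|(\xi,\eta)|^{-|\alpha|}|\eta|^{-|\beta|}$. One may then take
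$$\mathfrak m(\xi,\eta,\tau)=\hat K(\xi,\tau)\,\chi\big(|(\xi,\tau)|/|(\xi,\eta)|\big),\qquad \chi\in C_c^\infty(0,\infty),\quad \chi(1)=1.$$

We shall see that $T$ acts on all of $\mathcal S_F'$. The main theorem is [HL, Theorem 1.10], together with the fact that $H^p_F$ is well defined.

**Theorem 1.4.** *Let $0<p\le1$. Different choices of $\Psi$ give the same space $H^p_F$, with equivalent quasi-norms. Every flag singular integral $T$ satisfies*
$$\|Tf\|_{H^p_F}\le C\|f\|_{H^p_F}\qquad\text{for all } f\in H^p_F .$$

The next statement contains [HL, Theorem 1.11 and Corollary 1.12].

**Theorem 1.5.** *Let $0<p\le1$. Then $\mathcal S_F$ is dense in $H^p_F$, and $\|f\|_p\le C\|f\|_{H^p_F}$ for $f\in L^2\cap H^p_F$. Consequently, every linear operator bounded on $L^2$ and on $H^p_F$ extends to a bounded operator from $H^p_F$ to $L^p$. This applies in particular to flag singular integrals.*

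To describe the dual space, let $\mathcal D_a$ be the grid of rectangles $I\times J$, where $I\subset\mathbb R^n$ and $J\subset\mathbb R^m$ are cubes of sides $2^{-j}$ and $2^{-j}+2^{-k}$. The dyadic side $\max(2^{-j},2^{-k})$ for $J$ serves equally well in all that follows. For an open set $\Omega$, let $\Omega_a$ be the union of the rectangles of $\mathcal D_a$ contained in $\Omega$.

**Definition 1.6.** $CMO^p_F$ consists of the $\varphi\in\mathcal S_F'$ for which
$$\|\varphi\|_{CMO^p_F}^2=\sup_\Omega\ |\Omega|^{1-2/p}\sum_a\int_{\Omega_a}|\psi_a*\varphi|^2<\infty,$$
where $\Omega$ runs over open sets of finite positive measure. We put $BMO_F=CMO^1_F$.

The last statement contains [HL, Theorems 1.17 and 1.18].

**Theorem 1.7.** *Let $0<p\le1$. Under the pairing of $\mathcal S_F'$ with $\mathcal S_F$, we have $(H^p_F)^*=CMO^p_F$ with equivalent norms. Flag singular integrals are bounded on $CMO^p_F$, and in particular on $BMO_F$.*

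Several of the ideas we use are due to others.

- The lifting to $X$ comes from [MRS].
- The function $f_a^*$ below is a form of Peetre's maximal function [P]. The absorption argument in Lemma 2.2 is that of Strömberg and Torchinsky [ST] and Rychkov [R]; see also [U], [Sa] and, for several parameters, [V].
- Dominating $g(Tf)$ pointwise by a larger square function follows Stein [S, Chapter IV].
- Proposition 3.1 is in the spirit of the factorization of tent spaces by Cohn and Verbitsky [CV]. Dividing by a power of a square function is an old device for martingales [G].
- The distribution inequality in Section 4 is of the type found in [FS2]. It uses a compactly supported kernel, as do [CF] and [HL].

What we add is to carry out steps (2) and (3) on the lifted space, where they produce one factorization that yields all three theorems. We have not found this argument in the literature.

Apart from the two quoted descriptions of Fourier transforms of kernels, we use only basic Fourier analysis and one maximal theorem: the strong maximal operator $M_s$ is bounded on $L^2$ [JMZ]. Here $M_s$ is taken over open rectangles with sides parallel to the axes. We do not reprove the discrete reproducing formulas, the sup–inf inequalities, the Calderón–Zygmund decomposition or the interpolation theorem of [HL].

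Sections 2 and 3 contain the whole proof of the main theorem. Sections 4 and 5 derive Theorems 1.5 and 1.7 from the same factorization.

## 2. The reproducing formula and a reverse Hölder inequality

In this section we carry out steps (1) and (2). Let $Y=\mathbb Z^2\times X$, and write $\int_Y$ for $\sum_b\int_X dv$. The weight
$$w(b,v)=2^{|b|}+|v|\ \ge 1$$
satisfies
$$w(b+c,\,v+2^{-b}u)\le 2^{|b|}w(c,u)+|v|\le w(b,v)\,w(c,u). \tag{2.1}$$
Let $\mu$ be the measure on $Y$ with density $w^{-D-1}$. It is finite, since $\int_Xw(b,v)^{-D-1}dv=C2^{-|b|}$.

The moment conditions on $\theta\in\mathcal S_\infty$ say that $\hat\theta$ vanishes to infinite order where $\zeta_1=0$ or $\zeta_2=0$. By Taylor's formula, $\mathcal S_\infty$ and its topology are therefore described by the seminorms
$$\|\theta\|_{(L)}=\max_{|\alpha|\le L}\ \sup_\zeta\ \rho(\zeta)^L|\partial^\alpha\hat\theta(\zeta)|,\qquad \rho(\zeta)=\max\big(|\zeta_1|,|\zeta_1|^{-1},|\zeta_2|,|\zeta_2|^{-1}\big).$$

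Put $\tilde\Psi(v)=\overline{\Psi(-v)}$. For $f\in\mathcal S_F'$, we record the Littlewood–Paley pieces of $f$, as seen from the scale $a$ and the point $z$, in one function on $Y$:
$$V_{a,z}(b,v)=(\psi_{a+b}*f)(z-\pi2^{-a}v).$$
The functional $f\circ\pi_*$ is bounded by a Schwartz seminorm. Hence $|V_{a,z}|\le Cw^M$ for some $C$ and $M$, which may depend on $f$, $a$ and $z$.

**Lemma 2.1.** *Let $\Theta\in\mathcal S_\infty$ and let $B\subset\mathcal S_\infty$ be bounded. For every $L>0$,*
$$|\Theta_b*\theta(v)|\le C_L\,w(b,v)^{-L}\qquad(\theta\in B,\ (b,v)\in Y). \tag{2.2}$$
*Moreover, for $f\in\mathcal S_F'$ and $\theta\in\mathcal S_\infty$,*
$$\theta_a\star f(z)=\int_Y(\tilde\Psi_b*\theta)(v)\,V_{a,z}(b,v). \tag{2.3}$$

**Proof:** The Fourier transform of $\Theta_b*\theta$ is $\hat\Theta(2^{-b}\zeta)\hat\theta(\zeta)$. Each derivative of the first factor costs at most $2^{|b|}$, and $\rho(2^{-b}\zeta)\rho(\zeta)\ge2^{|b|}$. For integers $L$, Leibniz's rule gives
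$$\|\Theta_b*\theta\|_{(L)}\le C_L2^{-L|b|}\|\Theta\|_{(2L)}\|\theta\|_{(3L)} .$$
Since $w(b,v)\le2^{|b|}(1+|v|)$, this implies (2.2).

The same estimate, with $\Theta=\tilde\Psi*\Psi$, shows that $\sum_b(\tilde\Psi_b*\theta)*\Psi_b$ converges in $\mathcal S_\infty$. Its sum is $\theta$, because $\sum_b|\hat\Psi(2^{-b}\zeta)|^2=1$ almost everywhere. Dilating, we get
$$\theta_a=\sum_b\int_X(\tilde\Psi_b*\theta)(v)\,\Psi_{a+b}(\,\cdot-2^{-a}v)\,dv,$$
with convergence in $\mathcal S_\infty$. Applying the continuous functional $\theta'\mapsto\theta'\star f(z)$ gives (2.3). **Q.E.D.**

**Lemma 2.2.** *Let $0<r<1$, and let $N$ be an integer with $Nr\ge2D+2$. There is a constant $C$ such that, for all $f\in\mathcal S_F'$, $a$ and $z$,*
$$f_a^*(z):=\sup_Y\,w^{-N}|V_{a,z}|\ \le\ C\Big(\int_Y|V_{a,z}|^r\,d\mu\Big)^{1/r}.$$

**Proof:** Write $V=V_{a,z}$, $A_M=\sup_Yw^{-M}|V|$ and $I=\int_Y|V|^rd\mu$. We may assume $I<\infty$. Apply Lemma 2.1 with $\theta=\Psi$, at the scale $a+b$ and the point $z-\pi2^{-a}v$. This gives
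$$|V(b,v)|\le C_L\sum_c\int_Xw(c,u)^{-L}|V(b+c,v+2^{-b}u)|\,du\le C_L\,w(b,v)^{L+D}\int_Yw^{-L}|V|.$$
The second step uses (2.1) and a change of variables whose Jacobian is at most $2^{D|b|}\le w(b,v)^D$.

Let $M\ge N$ be an integer with $A_M<\infty$, and take $L=(1-r)M+D+1$. Then
$$w^{-L}|V|\le A_M^{1-r}\,|V|^rw^{-D-1},\qquad L+D\le M-1.$$
Hence
$$A_{M-1}\le C_M\,A_M^{1-r}\,I, \tag{2.4}$$
with $C_M$ independent of $f$, $a$ and $z$.

We know that $A_M<\infty$ for large $M$. By (2.4) and downward induction, $A_N<\infty$. Now $A_N\le A_{N-1}\le C_NA_N^{1-r}I$, and so $A_N^r\le C_NI$. **Q.E.D.**

## 3. Factorization and boundedness on $H^p_F$: Proof of Theorem 1.4

We now carry out step (3). Fix $0<p\le1$, and define $\kappa$ and $r$ by
$$\kappa=\frac2p-1\ge1,\qquad\frac1r=\frac12+\kappa .$$
Fix $N$ as in Lemma 2.2. Taking $L=N+D+1$ in Lemma 2.1, we have for every bounded set $B\subset\mathcal S_\infty$
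$$|\theta_a\star f|\le C_B\,f_a^*\qquad(\theta\in B,\ a\in\mathbb Z^2). \tag{3.1}$$

The flag geometry enters through a single observation. Let $Q=[-1,1]^D$ and
$$P_a=\pi2^{-a}Q=[-2^{-j},2^{-j}]^n\times[-2^{-j}-2^{-k},\,2^{-j}+2^{-k}]^m .$$
The map $\pi2^{-a}$ carries normalized Lebesgue measure on $tQ$ to a measure on $tP_a$ with density at most $2^m/|tP_a|$. Indeed, the convolution of two probability densities is bounded by the smaller of their suprema. We also have
$$w(b,v)^{-D-1}\le C\sum_{i\ge|b|}2^{-i(D+1)}1_{2^iQ}(v).$$
Summing over $i$ and $b$, we obtain for every function $\sigma\ge0$
$$\int_Y\sigma(z-\pi2^{-a}v)\,d\mu(b,v)\le C\inf_{z+P_a}M_s\sigma. \tag{3.2}$$

**Proposition 3.1.** *Let $f\in H^p_F$, and put*
$$\sigma=g_F(f)^{p/2},\qquad W=M_s\sigma,\qquad W_a(z)=\inf_{z+P_a}W.$$
*There are functions $h_a\ge0$ such that*
$$f_a^*\le h_aW_a^\kappa,\qquad\sum_a\|h_a\|_2^2+\|W\|_2^2\le C\|f\|_{H^p_F}^p. \tag{3.3}$$

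**Proof:** If $\|f\|_{H^p_F}=0$, then every $f_a^*$ vanishes. Otherwise $W$ is positive, lower semicontinuous and finite almost everywhere. So each $W_a$ is lower semicontinuous, with values in $(0,\infty)$. The bound for $W$ is the maximal theorem, since $\|\sigma\|_2^2=\|f\|_{H^p_F}^p$.

Because $g_F(f)=\sigma^{1+\kappa}$, we can write, almost everywhere,
$$|\psi_a*f|=e_a\sigma^\kappa\quad\text{with}\quad\sum_ae_a^2=\sigma^2 .$$
Lemma 2.2 and Hölder's inequality with $1/r=1/2+\kappa$ give
$$f_a^*(z)\le C\Big(\int_Ye_{a+b}(z-\pi2^{-a}v)^2\,d\mu\Big)^{1/2}\Big(\int_Y\sigma(z-\pi2^{-a}v)\,d\mu\Big)^\kappa .$$
By (3.2), the last factor is at most $CW_a(z)^\kappa$. Let $h_a(z)$ be the square root in this display, multiplied by the constants. By Fubini's theorem and translation invariance,
$$\sum_a\|h_a\|_2^2=C\int_Y\sum_a\|e_{a+b}\|_2^2\,d\mu=C\mu(Y)\|\sigma\|_2^2 .$$
This proves (3.3). **Q.E.D.**

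Since $W_a\le W$ and $1/p=1/2+\kappa/2$, Hölder's inequality now gives
$$\Big\|\Big(\sum_a(f_a^*)^2\Big)^{1/2}\Big\|_p\le\Big(\sum_a\|h_a\|_2^2\Big)^{1/2}\|W\|_2^\kappa\le C\|f\|_{H^p_F}. \tag{3.4}$$

**Proof of Theorem 1.4:** Let $\Psi'$ be a second choice of $\Psi$. Apply (3.1) with $B=\{\Psi'\}$, and then (3.4). The quasi-norm defined by $\Psi'$ is thus at most a constant times the one defined by $\Psi$. Exchanging the two gives the equivalence.

Next let $T^\sharp$ be the Fourier multiplier operator on $X$ with symbol $\mathfrak m$. The estimates (1.1) are invariant under the dilations $2^a$, so
$$|\partial^\alpha_\zeta[\mathfrak m(2^a\zeta)]|\le C_\alpha\,\rho(\zeta)^{|\alpha|}\quad\text{uniformly in }a. \tag{3.5}$$
In particular $T^\sharp$ is continuous on $\mathcal S_\infty$. Since $T\pi_*=\pi_*T^\sharp$, the operator $T$ is continuous on $\mathcal S_F$. The same holds for its transpose $T^t$, which corresponds to $\mathfrak m(-\zeta)$. Hence $T$ acts on $\mathcal S_F'$ by duality, consistently with its action on $L^2$, and $\theta\star Tf=(T^\sharp\theta)\star f$.

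Define $\theta^a$ by $\widehat{\theta^a}(\zeta)=\mathfrak m(2^a\zeta)\hat\Psi(\zeta)$, so that $T^\sharp\Psi_a=(\theta^a)_a$. By (3.5), the set $\{\theta^a:a\in\mathbb Z^2\}$ is bounded in $\mathcal S_\infty$. Therefore (3.1) gives
$$|\psi_a*Tf|=|(\theta^a)_a\star f|\le Cf_a^*,$$
and (3.4) completes the proof. **Q.E.D.**

## 4. Density of test functions and boundedness from $H^p_F$ to $L^p$: Proof of Theorem 1.5

We first record two consequences of Lemma 2.1. If $f=\pi_*\theta\in\mathcal S_F$, then (2.2) gives
$$g_F(f)(z)\le\sum_b|\pi_*(\Psi_b*\theta)(z)|\le C_L(1+|z|)^{-L},$$
uniformly for $\theta$ in bounded sets. As $\mathcal S_\infty$ is metrizable, $\mathcal S_F$ embeds continuously in $H^p_F$.

Next, let $\Theta\in\mathcal S_\infty$. Let $G_c$ $(c\in\mathbb Z^2)$ be bounded, compactly supported functions on $\mathbb R^{n+m}$, only finitely many of them nonzero. Then $G=\sum_c\Theta_c\star G_c$ belongs to $\mathcal S_F$, and
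$$\psi_a*G(z)=\int_Y(\Theta_b*\Psi)(v)\,G_{a+b}(z-\pi2^{-a}v). \tag{4.1}$$

**Proof of Theorem 1.5:** We begin with density. For $f\in H^p_F$ let
$$f^\ell=\sum_{|c|\le\ell}\tilde\Psi_c\star\big(1_{\{|z|\le\ell\}}\,\psi_c*f\big)\in\mathcal S_F .$$
Subtract (4.1) from (2.3) with $\theta=\Psi$, and use (2.2) with $L=N+D+1$. We get
$$|\psi_a*(f-f^\ell)(z)|\le Cf_a^*(z)\ \mu\big\{(b,v):|a+b|>\ell\ \text{ or }\ |z-\pi2^{-a}v|>\ell\big\}.$$
The last factor is bounded, and it tends to $0$ as $\ell\to\infty$ for each $a$ and $z$. By (3.4) and dominated convergence, $f^\ell\to f$ in $H^p_F$.

For the $L^p$ estimate we choose a reproducing pair with one compactly supported member. On each factor of $X$, take a nonzero, nonnegative, even, smooth function supported in the ball of radius $1/2$. Let $\Phi$ be the tensor product of the Laplacians of these two functions.

Then $\Phi$ is supported in $Q$, and $\sum_a|\hat\Phi(2^{-a}\zeta)|^2\le C$ for all $\zeta$. With the convention $\hat\Phi(\zeta)=\int\Phi(v) e^{-iv\cdot\zeta}dv$, the function $\hat\Phi$ has no zero on $E=\{1/2\le|\zeta_1|,|\zeta_2|\le2\}$. Take a smooth $\chi$ supported in $E$ with $\sum_a\chi(2^{-a}\zeta)=1$ whenever $\zeta_1,\zeta_2\neq0$. Define $\Theta\in\mathcal S_\infty$ by $\hat\Theta=\chi/\hat\Phi$.

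Let $f\in L^2\cap H^p_F$ be nonzero, and put $U_a=\Theta_a\star f$. Plancherel's theorem and the Cauchy–Schwarz inequality give $\sum_a\|U_a\|_2^2<\infty$ and
$$f=\sum_a\Phi_a\star U_a\ \text{ in }L^2,\qquad\Big\|\sum_a\Phi_a\star F_a\Big\|_2^2\le C\sum_a\|F_a\|_2^2\ \text{ for all }(F_a).$$
By (3.1) and (3.3), $|U_a|\le Ch_aW_a^\kappa$.

If $W(z)\le t$, then $W_a\le t$ on $z+P_a$, since $P_a$ is symmetric. Also $\pi_*\Phi_a$ is supported in $P_a$. Hence
$$f=\sum_a\Phi_a\star\big(U_a1_{\{W_a\le t\}}\big)\quad\text{almost everywhere on }\{W\le t\}.$$
Chebyshev's inequality now yields
$$|\{|f|>t^{1+\kappa}\}|\le|\{W>t\}|+Ct^{-2-2\kappa}\sum_a\int_{\{W_a\le t\}}h_a^2W_a^{2\kappa}.$$
Multiply by $2t$ and integrate over $t>0$. Since $1+\kappa=2/p$, the result is
$$\|f\|_p^p\le\|W\|_2^2+C\sum_a\|h_a\|_2^2\le C\|f\|_{H^p_F}^p .$$

Finally, let $T$ be bounded on $L^2$ and on $H^p_F$. For $f$ in the dense subspace $L^2\cap H^p_F$, we have $\|Tf\|_p\le C\|Tf\|_{H^p_F}\le C\|f\|_{H^p_F}$. So $T$ extends as claimed. **Q.E.D.**

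## 5. Duality and boundedness on $BMO_F$: Proof of Theorem 1.7

We use only two properties of the grids: if $z\in R\in\mathcal D_a$, then $R\subset z+P_a$ and $|R|\ge c|P_a|$. In terms of $\kappa$, the definition of $CMO^p_F$ reads
$$\sum_a\int_{\Omega_a}|\psi_a*\varphi|^2\le\|\varphi\|_{CMO^p_F}^2\,|\Omega|^\kappa .$$

**Proof of Theorem 1.7:** Let $\varphi\in CMO^p_F$ and $f=\pi_*\theta\in\mathcal S_F$. Apply (2.3) to the distribution $\varphi$ and the test function $\theta(-\,\cdot)$, with $a=0$ and $z=0$. This gives
$$\langle\varphi,f\rangle=\sum_a\int(\psi_a*\varphi)\,(\overline{\psi_a}*f).$$
By (3.1) and (3.3), $|\overline{\psi_a}*f|\le Ch_aW_a^\kappa$. Hence
$$|\langle\varphi,f\rangle|^2\le C\Big(\sum_a\|h_a\|_2^2\Big)\sum_a\int W_a^{2\kappa}|\psi_a*\varphi|^2 .$$
The set $\Omega^t=\{W>t\}$ is open, $t^2|\Omega^t|\le\|W\|_2^2$, and $\{W_a>t\}\subset(\Omega^t)_a$. Since $\kappa\ge1$, it follows that
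$$\sum_a\int W_a^{2\kappa}|\psi_a*\varphi|^2\le\|\varphi\|_{CMO^p_F}^2\int_0^\infty2\kappa t^{2\kappa-1}|\Omega^t|^\kappa\,dt\le\kappa\|\varphi\|_{CMO^p_F}^2\|W\|_2^{2\kappa}.$$
By (3.3), $|\langle\varphi,f\rangle|\le C\|\varphi\|_{CMO^p_F}\|f\|_{H^p_F}$. By density, $\varphi$ extends uniquely to a bounded functional on $H^p_F$.

Conversely, let $\Lambda\in(H^p_F)^*$. Its restriction $\varphi$ to $\mathcal S_F$ belongs to $\mathcal S_F'$ and determines $\Lambda$. Fix $\Omega$. Take $G$ as in (4.1), with $\Theta=\Psi(-\,\cdot)$ and with each $G_c$ vanishing outside $\Omega_c$. Then
$$\Lambda(G)=\sum_c\int G_c\,(\psi_c*\varphi).$$
We claim that
$$\|G\|_{H^p_F}\le C|\Omega|^{\kappa/2}\Big(\sum_c\|G_c\|_2^2\Big)^{1/2}. \tag{5.1}$$
Granting this, we take the supremum over all such families with $\sum_c\|G_c\|_2^2\le1$ and obtain $\|\varphi\|_{CMO^p_F}\le C\|\Lambda\|$.

To prove the claim, suppose that $G_{a+b}(z-\pi2^{-a}v)\ne0$. Then $z-\pi2^{-a}v$ lies in a rectangle $R\in\mathcal D_{a+b}$ contained in $\Omega$. We have $R\subset z+w(b,v)P_a$ and $|R|\ge c\,2^{-(n+m)|b|}|P_a|$. Thus
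$$M_s1_\Omega(z)\ge c\,w(b,v)^{-2(n+m)}.$$
Now use (4.1) and (2.2) with $L=2(n+m)\kappa+D+1$. We obtain
$$|\psi_a*G|\le CH_a\,(M_s1_\Omega)^\kappa,\qquad H_a(z)=\int_Y|G_{a+b}(z-\pi2^{-a}v)|\,d\mu .$$
The Cauchy–Schwarz inequality and Fubini's theorem give $\sum_a\|H_a\|_2^2\le\mu(Y)^2\sum_c\|G_c\|_2^2$. Also $\|M_s1_\Omega\|_2\le C|\Omega|^{1/2}$. Hölder's inequality, applied as in (3.4), proves (5.1).

Finally, let $T$ be a flag singular integral and $\varphi\in CMO^p_F$. For $f\in\mathcal S_F$, the first part of this proof and Theorem 1.4 for $T^t$ give
$$|\langle T\varphi,f\rangle|=|\langle\varphi,T^tf\rangle|\le C\|\varphi\|_{CMO^p_F}\|f\|_{H^p_F}.$$
By the second part, $\|T\varphi\|_{CMO^p_F}\le C\|\varphi\|_{CMO^p_F}$. **Q.E.D.**
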